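\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\poly}{\mathrm{poly}}

\title{Simpler Coding over Sets for DNA-Based Data Storage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Codes over sets that correct lost and arbitrarily corrupted sequences are revisited. A short proof is given of the theorem of Wei and Schwartz that such codes can be constructed explicitly with asymptotically optimal redundancy. The BCH code and the multiple-deletion-correcting code of the original proof are both removed, and a count of the roots of one polynomial takes their place. The gap to the optimal redundancy drops from doubly logarithmic in the number of sequences to a constant.
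\end{abstract}

\section{Introduction}

\IEEEPARstart{S}{ynthetic} DNA is a dense and durable storage medium, but it is written in short strands that are kept in no particular order (see the survey~\cite{Survey}). A stored file is therefore modeled as a set of $M$ sequences of length $L$. When the file is read, some sequences are missing and others contain errors.

Lenz et al.~\cite{Lenz} formulated the resulting problem of \emph{coding over sets}, and related models appear in~\cite{KT,SRB,SCI}. Suppose that $s$ sequences may be lost and $t$ may be corrupted arbitrarily, and put $\delta=s+2t$. In~\cite{Lenz}, redundancy $\delta L$ was achieved without an efficient encoder, while the efficiently encodable codes had redundancy growing as a power of $M$. Wei and Schwartz~\cite{WS} showed that, for fixed $\delta$, at least $\delta L-\log(\delta!)-o(1)$ bits are necessary. Their main construction matches this bound, up to $4\delta\log\log M+o(\log\log M)$, with polynomial-time encoding and decoding. It has three layers. An MDS code protects the payloads of the sequences, a BCH code protects the set of their addresses, and the deletion-correcting code of Sima, Gabrys, and Bruck~\cite{SGB} protects the BCH check bits.

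We reprove this result with a different and simpler code. The contributions are as follows.
\begin{enumerate}
\item We store the checks of the address set \emph{as addresses}. They then need no protection of their own, and the only auxiliary code is a Reed--Solomon code. The minimum distance follows in one paragraph.
\item The redundancy is at most $\delta L+4\delta+2$, which is optimal up to an additive constant when $\delta$ is fixed. Encoding and decoding remain polynomial even when $\delta$ grows.
\item Separately, we shorten the proof of the lower bound of~\cite{WS} for deletions without sequence loss.
\end{enumerate}
Table~\ref{tab} compares the constructions. The results of~\cite{WS} on other channels are not treated here.

Section~\ref{sec:pre} fixes the model. Section~\ref{sec:main} states the theorem of Wei and Schwartz and gives the new proof. Section~\ref{sec:del}, which is independent of it, contains the lower bound.

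\begin{table}[ht]
\centering
\caption{Codes for lost and arbitrarily corrupted sequences, with $\delta$ and $L/\log M>3$ fixed.}
\label{tab}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{cccc}
\hline\hline
Ref. & Redundancy & Encoding & Auxiliary codes\\
\hline
\cite[Const.~1]{Lenz} & $\Theta(M)$ & $\poly(M)$ & MDS\\
\cite[Const.~2]{Lenz} & $\delta L$ & no efficient encoder given & constant-weight\\
\cite[Cor.~9]{WS} & $\delta L+(4\delta+o(1))\log\log M$ & $O(M^3\log M)$ & MDS, BCH, $\delta$-deletion\\
Cor.~\ref{cor:red} & $\delta L+4\delta+2$ & $M^2\poly(\log M)$ & MDS\\
\hline\hline
\end{tabular}
\end{table}

\section{Preliminaries}
\label{sec:pre}

Logarithms are binary, $[k]=\{1,\dots,k\}$, and $\sd$ is the symmetric difference. We identify $\{0,1\}^k$ with the field $\F_{2^k}$ and order it lexicographically. Following~\cite{WS}, we take $\log M$ to be a positive integer, and asymptotic statements refer to $M=2^{\beta L}$ with $0<\beta<1$ fixed. We shall use the inequality
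\begin{equation}\label{eq:exp}
1-x\geq 4^{-x},\qquad 0\leq x\leq 1/2,
\end{equation}
which holds because $4^{-x}$ is convex and the two sides agree at the endpoints.

\subsection{The DNA Storage Channel}

A \emph{code} $\cS$ is a family of $M$-element subsets of $\{0,1\}^L$. Its \emph{redundancy} is $\log\binom{2^L}{M}-\log|\cS|$. The $(s,t,\varepsilon)_\bT$ channel removes at most $s$ sequences from a codeword, applies at most $\varepsilon$ errors of type $\bT$ to each of at most $t$ others, and returns the resulting set. The type is $\bS$ (substitutions), $\bD$ (deletions), or $\bL$ (substitutions, deletions, and insertions). We write $\bullet$ for $\varepsilon$ when the number of errors in a sequence is unrestricted. A code is \emph{$(s,t,\varepsilon)_\bT$-correcting} if no two codewords have a common output. Assume $s+t\geq1$, and let
\[
\delta=\begin{cases}s+2t,&\bT\in\{\bS,\bL\},\\ s+t,&\bT=\bD.\end{cases}
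\]
The following standard observation~\cite{Lenz,WS} lets us treat the three types together.

\begin{lemma}\label{lem:channel}
Let $R$ consist of the sequences of length $L$ in an output of the $(s,t,\bullet)_\bT$ channel with input $S$. Then $|R\sd S|\leq\delta$. Hence a code is $(s,t,\bullet)_\bT$-correcting if $|S\setminus S'|\geq\delta+1$ for all distinct codewords $S,S'$.
\end{lemma}

\begin{IEEEproof}
We have $|S\setminus R|\leq s+t$ and $|R\setminus S|\leq t$. If $\bT=\bD$, corrupted sequences are shorter than $L$, so $R\subseteq S$. This proves the first claim. If $S$ and $S'$ have a common output, it follows that $2|S\setminus S'|=|S\sd S'|\leq2\delta$.
\end{IEEEproof}

\subsection{Reed--Solomon Codes}

For $\delta<M\leq q$, a Reed--Solomon code over $\F_q$ has length $M$, dimension $M-\delta$, and minimum Hamming distance $\delta+1$. With $O(M^2)$ field operations it can be encoded systematically, and decoded from $e$ erasures and $w$ errors whenever $e+2w\leq\delta$ (see, e.g.,~\cite{Roth}).

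\section{$(s,t,\bullet)_\bT$-Correcting Codes}
\label{sec:main}

This section proves the following result, in which $\delta$ is fixed and $M$ tends to infinity.

\begin{theorem}[{Wei and Schwartz~\cite[Theorem~8 and Corollary~9]{WS}}]\label{thm:WS}
Let $\bT\in\{\bS,\bD,\bL\}$.
\begin{enumerate}
\item Let $L'$ be an integer with $\log M<\min\{L',L-L'\}$ and $\delta(L'+1)+h\leq M-\delta$, where $h=4\delta\log L'+o(\log L')$. There is an explicit $(s,t,\bullet)_\bT$-correcting code of size at least
\begin{equation}\label{eq:WS}
\binom{2^{L'}}{M}2^{(L-L')(M-\delta)-\delta(L'+1)-h}.
\end{equation}
\item If $L>3\log M$ and $M\geq2\delta\log M+6\delta\log\log M$, there is such a code with redundancy at most $\delta L+4\delta\log\log M+o(\log\log M)$, encoding time $O(M^3\log M)$, and decoding time $O(M^3)$.
\end{enumerate}
\end{theorem}

Part~2) follows from Corollary~\ref{cor:red} and Proposition~\ref{prop:alg} below, and part~1) from Corollary~\ref{cor:size}.

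\subsection{An Explicit Code Construction}

As in~\cite[Construction~1]{Lenz}, every sequence consists of an address and a payload, and the payloads form a word of an MDS code. As in~\cite{WS}, the set of addresses varies and carries information. The difficulty is to protect this set. In~\cite{WS}, its check bits are spread over the payloads. A lost sequence shifts these bits, which is why a deletion-correcting code is needed there.

Our checks are values of the polynomial
\[
f_D(X)=\prod_{a\in D}(X-a)
\]
of a set $D$. This is the set-reconciliation sketch of Minsky, Trachtenberg, and Zippel~\cite{MTZ}, who send the values over a noiseless link. Related algebraic syndromes underlie the constant-weight codes of Graham and Sloane~\cite{GS} and the recent multiset codes of~\cite{KBZ}, where a large syndrome class is found by averaging. Instead, we append the values to the set. A symbol is recorded by picking one element from a reserved block, as in the codes of Kautz and Singleton~\cite{KS}. The new observation is that, with addresses of $2\log M$ bits and \emph{two} blocks per value, this wastes only a constant number of bits per value.

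Choose an address length $n$, and put
\[
N=2^n,\qquad r=\delta\bigl(2^{\lfloor n/2\rfloor}+2^{\lceil n/2\rceil}\bigr).
\]
Assume that
\begin{equation}\label{eq:hyp}
L-n\geq\log M\qquad\text{and}\qquad 0\leq M-2\delta\leq N-r.
\end{equation}
The ingredients are the following.
\begin{itemize}
\item Cut the first $r$ elements of $\F_N$ into consecutive blocks $B_1,B_1',\dots,B_\delta,B_\delta'$, with $|B_j|=2^{\lfloor n/2\rfloor}$ and $|B_j'|=2^{\lceil n/2\rceil}$. Let $\alpha_j$ be the first element of $B_j$, and let $U$ be the set of the $N-r$ elements outside the blocks.
\item For $c\in\F_N$, use the first $\lfloor n/2\rfloor$ bits of $c$ as an index into $B_j$, and the remaining bits as an index into $B_j'$. Let $E_j(c)$ be the set of the two selected elements. It determines $c$.
\item Let $\cB$ be an $[M,M-\delta,\delta+1]$ Reed--Solomon code over $\F_{2^{L-n}}$.
\end{itemize}
For $D\subseteq U$ with $|D|=M-2\delta$, define the set of $M$ addresses
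\[
A(D)=D\cup\bigcup_{j=1}^{\delta}E_j\bigl(f_D(\alpha_j)\bigr).
\]

\begin{theorem}\label{thm:con}
Assume~\eqref{eq:hyp}. Let $\cS$ consist of all sets $\{(a_1,u_1),\dots,(a_M,u_M)\}\subseteq\{0,1\}^L$ such that
\begin{enumerate}
\item $a_1<\dots<a_M$ are the elements of $A(D)$, for some $D\subseteq U$ with $|D|=M-2\delta$;
\item $\mathbf u=(u_1,\dots,u_M)\in\cB$.
\end{enumerate}
Then $\cS$ is $(s,t,\bullet)_\bT$-correcting, and
\[
|\cS|=\binom{N-r}{M-2\delta}2^{(L-n)(M-\delta)}.
\]
\end{theorem}

\begin{IEEEproof}
A codeword determines $D=A(D)\cap U$ and $\mathbf u$, which gives the size. Let $S$ and $S'$ come from distinct pairs $(D,\mathbf u)$ and $(D',\mathbf u')$. By Lemma~\ref{lem:channel}, it suffices to show that $|S\setminus S'|\geq\delta+1$. If $D=D'$, then $|S\setminus S'|$ is the Hamming distance between $\mathbf u$ and $\mathbf u'$, and we are done.

Otherwise, let $d=|D\setminus D'|=|D'\setminus D|\geq1$, and write
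\[
f_D-f_{D'}=f_{D\cap D'}\cdot\bigl(f_{D\setminus D'}-f_{D'\setminus D}\bigr).
\]
The first factor vanishes at no $\alpha_j$, since $\alpha_j\notin U$. The second is a difference of distinct monic polynomials of degree $d$, so it has at most $d-1$ roots. Thus $f_D(\alpha_j)\neq f_{D'}(\alpha_j)$ for at least $\delta-d+1$ indices $j$. For each of these, $A(D)\setminus A(D')$ has an element in $B_j\cup B_j'$. It also has $d$ elements in $U$. Therefore $|S\setminus S'|\geq|A(D)\setminus A(D')|\geq\delta+1$.
\end{IEEEproof}

\subsection{Redundancy}

Expanding the binomial coefficient in Theorem~\ref{thm:con} gives
\begin{equation}\label{eq:rho}
|\cS|=\rho\,\frac{2^{L(M-\delta)}}{M!},\qquad\text{where}\qquad
\rho=\prod_{i=0}^{2\delta-1}\frac{M-i}{\sqrt N}\ \prod_{i=0}^{M-2\delta-1}\Bigl(1-\frac{r+i}{N}\Bigr).
\end{equation}
Since $\binom{2^L}{M}\leq2^{LM}/M!$, the redundancy is at most $\delta L-\log\rho$.

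\begin{corollary}\label{cor:red}
If $L\geq3\log M$ and $M\geq4\delta+2$, then the code of Theorem~\ref{thm:con} with $n=2\log M$ has redundancy at most
\[
\delta L+4\delta+2.
\]
\end{corollary}

\begin{IEEEproof}
Here $N=M^2$ and $r=2\delta M$, so~\eqref{eq:hyp} holds. Each of the $M$ factors of $\rho$ is at least $1-(2\delta+1)/M$. By~\eqref{eq:exp}, $\rho\geq4^{-(2\delta+1)}$.
\end{IEEEproof}

Part~1) of Theorem~\ref{thm:WS} also allows shorter sequences. The same construction covers its whole range, with a constant in place of $h$. This suffices because $L'>\log M$, so that $h$ tends to infinity with $M$.

\begin{corollary}\label{cor:size}
Let $M\geq18\delta^2$, and let $L'$ be an integer with $\log M<\min\{L',L-L'\}$. Then the code of Theorem~\ref{thm:con} with $n=\min\{2\log M,L-\log M\}$ has size at least~\eqref{eq:WS} with $h$ replaced by $19\delta^2$.
\end{corollary}

\begin{IEEEproof}
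The number~\eqref{eq:WS} equals $2^{-\delta-h}\pi\cdot2^{L(M-\delta)}/M!$, where $\pi=\prod_{i=0}^{M-1}(1-i/2^{L'})\leq1$. So we need $\rho\geq2^{-\delta-19\delta^2}\pi$. If $L\geq3\log M$, this follows from the bound $\rho\geq4^{-(2\delta+1)}$ just proved.

Otherwise $n=L-\log M>L'$, and $4M\leq2^{L'+1}\leq N\leq M^2$. Also $r^2\leq\frac92\delta^2N\leq N^2/16$, so $r\leq N/4$ and~\eqref{eq:hyp} holds. The first product in~\eqref{eq:rho} is at least $4^{-\delta}$, since each factor is at least $1/2$. In the second, the factors with $i<r$ contribute at least $(1-2r/N)^r\geq4^{-9\delta^2}$, by~\eqref{eq:exp}. Each factor with $i\geq r$ is at least $1-2i/N\geq1-i/2^{L'}$. Hence $\rho\geq2^{-2\delta-18\delta^2}\pi$, which is enough.
\end{IEEEproof}

\subsection{Encoding and Decoding}

It remains to bound the running time. The decoder combines the rational interpolation of~\cite{MTZ} with the error-locator idea of Welch and Berlekamp~\cite{WB}.

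\begin{proposition}\label{prop:alg}
If $N\leq M^2$, as in both corollaries, the code of Theorem~\ref{thm:con} can be encoded and decoded in $M^2\poly(\delta,L)$ bit operations. For fixed $\delta$ and $\beta$, this is $M^2\poly(\log M)$.
\end{proposition}

\begin{IEEEproof}
Put $k=M-2\delta$. A message consists of an integer $0\leq z<\binom{N-r}{k}$ and $M-\delta$ information symbols for $\cB$. We turn $z$ into $D$ by enumerative coding~\cite{Cover}: write $z=\sum_{i=1}^k\binom{x_i}{i}$ with $0\leq x_1<\dots<x_k<N-r$, and take the elements of $U$ in positions $x_1,\dots,x_k$. This representation is unique, and $x_k,\dots,x_1$ are found greedily by binary search. That takes $O(M\log M)$ binomial coefficients, each computable in $M\poly(\log M)$ bit operations with product trees and fast integer arithmetic~\cite{GG}. The encoder then computes the $\delta$ values $f_D(\alpha_j)$ and encodes $\cB$.

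The decoder keeps the set $R$ of received sequences of length $L$. If $S$ was stored, then $|R\sd S|\leq\delta$ by Lemma~\ref{lem:channel}.

\textbf{Step 1 (addresses):} Let $A^*$ be the set of addresses occurring in $R$. Every element of $A^*\sd A(D)$ is the address of a sequence in $R\sd S$, so there are at most $\delta$ of them. The decoder computes $D^*=A^*\cap U$ and the set $J$ of indices $j\in[\delta]$ for which $A^*\cap(B_j\cup B_j')$ has the form $E_j(c_j)$. It then finds monic polynomials $p,q$ over $\F_N$ such that
\begin{equation}\label{eq:key}
\begin{gathered}
\deg p-\deg q=k-|D^*|,\qquad \deg p+\deg q\leq|J|,\\
p(\alpha_j)f_{D^*}(\alpha_j)=c_j\,q(\alpha_j)\quad\text{for all }j\in J.
\end{gathered}
\end{equation}
For each of the at most $\delta+1$ possible pairs of degrees, this is a linear system with at most $\delta$ equations and $\delta$ unknowns.

To see that a solution exists, let $P=D\setminus D^*$, $Q=D^*\setminus D$, and $W=\{\alpha_j: j\in J,\ c_j\neq f_D(\alpha_j)\}$. The set $A^*\sd A(D)$ contains $P\cup Q$. It has at least one element in $B_j\cup B_j'$ if $j\notin J$, and at least two if $\alpha_j\in W$. Thus $|P|+|Q|+2|W|\leq|J|$. Since $f_Pf_{D^*}=f_Df_Q$, the pair $p_0=f_Pf_W$, $q_0=f_Qf_W$ satisfies~\eqref{eq:key}.

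Now let $(p,q)$ be any solution. Then $pq_0$ and $p_0q$ are monic of the same degree, and their degrees add up to at most $2|J|$. Their difference therefore has degree less than $|J|$. It vanishes at $\alpha_j$ for every $j\in J$, because $f_{D^*}(\alpha_j)\neq0$, so it is zero. As $P$ and $Q$ are disjoint, reducing $p/q$ to lowest terms gives $f_P/f_Q$. The decoder finds $P$ and $Q$ by trying all $N\leq M^2$ field elements as roots. It obtains $D=(D^*\setminus Q)\cup P$, and hence $z$ and $a_1,\dots,a_M$.

\textbf{Step 2 (payloads):} If exactly one sequence of $R$ has address $a_i$, take its payload as the $i$th symbol. Otherwise, declare an erasure. An erasure in position $i$ accounts for at least one element of $R\sd S$ with address $a_i$, and a wrong symbol accounts for two. So there are $e$ erasures and $w$ errors with $e+2w\leq\delta$, and the decoder of $\cB$ returns $\mathbf u$.

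Apart from sorting and the conversion between $z$ and $D$, all of this takes $M^2\poly(\delta)$ operations in fields of size at most $2^L$.
\end{IEEEproof}

This completes the proof of Theorem~\ref{thm:WS}.

\section{$(0,t,\varepsilon)_\bD$-Correcting Codes}
\label{sec:del}

For fixed $t$ and $\varepsilon$ and for $L>3\log M+\varepsilon$, Wei and Schwartz~\cite[Theorem~15]{WS} also showed that a $(0,t,\varepsilon)_\bD$-correcting code has redundancy at least $\lfloor t/2\rfloor(\log M+\varepsilon)-O(1)$. They group the codewords by their prefixes and apply the Hamming bound to each group. We keep this argument. Most of their proof is spent on estimating the number of groups, and one binomial coefficient suffices for that.

\begin{theorem}
Let $t,\varepsilon\geq1$ and $L\geq2\log M+\varepsilon$. Every $(0,t,\varepsilon)_\bD$-correcting code $\cS$ has redundancy at least $\log V-6$, where
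\[
V=\sum_{i=0}^{\lfloor t/2\rfloor}\binom Mi(2^\varepsilon-1)^i.
\]
For fixed $t$ and $\varepsilon$, this is $\lfloor t/2\rfloor(\log M+\varepsilon)-O(1)$.
\end{theorem}

\begin{IEEEproof}
Let $K=2^{L-\varepsilon}\geq M^2$. List each codeword in increasing order, and split each sequence into a prefix of length $L-\varepsilon$ and a suffix of length $\varepsilon$. The list of prefixes is nondecreasing, so there are at most $\binom{K+M-1}{M}\leq(K+M)^M/M!$ such lists.

Two codewords with the same prefix list have suffix lists differing in more than $t$ positions. Otherwise, deleting the suffixes in those positions would give a common output. The Hamming balls of radius $\lfloor t/2\rfloor$ around these suffix lists are thus disjoint, and at most $2^{\varepsilon M}/V$ codewords share a prefix list. Since $\binom{2^L}{M}\geq2^{\varepsilon M}(K-M)^M/M!$ and $K-M\geq M^2/2$,
\[
\frac{V\,|\cS|}{\binom{2^L}{M}}\leq\Bigl(\frac{K+M}{K-M}\Bigr)^M\leq\Bigl(1+\frac4M\Bigr)^M<2^6.
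\]
Taking logarithms gives the claim.
\end{IEEEproof}

\end{document}
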